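\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{remarks}[theo]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
{\LARGE Typical distances in directed random graphs:\\[2mm] bounded or Gaussian fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the distance between two uniformly chosen vertices of the directed configuration model, for an arbitrary uniformly supercritical bi-degree sequence. Conditionally on being finite, this distance is shown to lie within Kantorovich-Rubinstein distance $C(1+\sqrt{\sigma})$ of the normal law with the same mean and the same variance $\sigma^2$. Its fluctuations are therefore either bounded or Gaussian. Both cases occur: the variance can have any order between $1$ and $\log n$, even for graphs that converge locally to a regular tree. We also find the order of the mean for every such sequence, and we locate it up to an additive constant when the in- and out-degrees have bounded covariance, as well as for power laws with infinite covariance.
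\end{abstract}

\section{Introduction}

The subject of this paper is the hop count $H$, that is, the length of the shortest directed path between two uniformly chosen vertices, in a random directed graph whose vertices $x=1,\dots,n$ have prescribed in-degrees $a_x$ and out-degrees $b_x$. The usual way to analyze $H$ is to couple a breadth-first exploration of the graph with a Galton-Watson process whose mean offspring number is
\begin{equation}\label{eq:rho}
\rho=\frac1L\sum_{x=1}^n a_xb_x,\qquad\text{where } L=\sum_{x=1}^n a_x=\sum_{x=1}^n b_x .
\end{equation}
Chen and Olvera-Cravioto \cite{CO16} showed how to compare branching processes over a growing number of generations through the Kantorovich-Rubinstein distance between their offspring laws, with the hop count as one of their two motivating problems.

For directed graphs this program was carried out by van der Hoorn and Olvera-Cravioto \cite{HO18}, whose work is the closest to ours. They proved that $H-\log_\rho n$ has bounded fluctuations and identified their law. They assume that the empirical degree distributions and their size-biased versions converge at a polynomial rate in the Kantorovich-Rubinstein distance, and that a mixed moment of higher order than \eqref{eq:rho} stays bounded. The diameter has been studied for bounded degrees in \cite{CQ20} and for convergent second moments in \cite{CP23}. In the undirected model the fluctuations of $H$ are bounded both for finite variance degrees \cite{HHM05} and for power laws with infinite variance \cite{HHZ07,HK17}. We know of no earlier result on the fluctuations in the directed model when $\rho$ is unbounded.

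Here we assume only that the graph is uniformly supercritical. No moment condition, bound on the maximum degree or convergence of the degree distribution is imposed. The main result is that $H$, conditioned to be finite, is always close to a normal random variable, so that its fluctuations are either bounded or asymptotically Gaussian. Contrary to what the results above suggest, the second possibility does occur, and it can occur as soon as $\rho$ is allowed to diverge, however slowly. We also give explicit formulas for the location of $H$. They cover all sequences with bounded $\rho$, and power laws with infinite covariance, for which the distances turn out to be doubly logarithmic.

The new behavior comes from the fact that a vertex can be discovered only once. A vertex $x$ is typically discovered when about $L/a_x$ edges have been explored. If $b_x$ is also of order $L/a_x$, then $x$ changes the size of the explored set by a random factor, after which it plays no further role. A directed graph can have such vertices at every scale between $1$ and $L$, and their effects add up. A Galton-Watson process cannot reproduce this, since it would use $x$ over and over. We work instead with the iterates of a single random monotone function, and show that they have an approximate Markov property whose error is bounded uniformly over all degree sequences.

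Several ingredients have precedents. Encoding a breadth-first search by one walk is classical for epidemics and random graphs \cite{ST85,Ald97}. Cutting a passage time into nearly independent pieces to obtain a central limit theorem is the method of Chatterjee and Dey \cite{CD13}. Our bound on the largest jump adapts an idea of Dekking and Host \cite{DH91}, and the treatment of bounded $\rho$ uses a truncation familiar from the Kesten-Stigum and Seneta-Heyde theorems.

Section \ref{S.Model} defines the model, and Section \ref{S.KR} recalls what we need about the Kantorovich-Rubinstein distance. The main results are stated in Section \ref{S.Main} and are applied to finite covariance and power-law degrees in Section \ref{S.Applications}. Section \ref{S.Proofs} holds the proofs.

\section{The directed configuration model}\label{S.Model}

Let $(a_x,b_x)_{x=1}^n$ be pairs of nonnegative integers with $a_x+b_x\ge1$ and $\sum_x a_x=\sum_x b_x=L$. Attach $a_x$ in-stubs and $b_x$ out-stubs to vertex $x$, and match the out-stubs with the in-stubs by a uniformly random bijection. Each matched pair is a directed edge, and the resulting multigraph is the directed configuration model \cite{CF04,CO13}. Erasing loops and merging parallel edges does not change any distance.

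Let $u$ and $v$ be independent uniform vertices, independent of the graph. Let $H=H(u,v)$ be the length of the shortest directed path from $u$ to $v$, with $H=\infty$ if there is none, and put
$$\mu=E[H\mid H<\infty],\qquad \sigma^2=\var(H\mid H<\infty).$$
The following is our only standing hypothesis.

\begin{assum}\label{A.Super}
For some $\delta\in(0,1]$ and $M<\infty$,
$$\frac1L\sum_{x=1}^n a_xb_x\,1(a_x\vee b_x\le M)\ge1+\delta .$$
\end{assum}

Suppose, for instance, that the empirical law of the degrees converges, together with its first moments, to the law of a vector $(D^-,D^+)$. Then Assumption \ref{A.Super} holds for large $n$, with fixed $\delta$ and $M$, exactly when $E[D^-D^+]>E[D^-]$, where the left side may be infinite. This is the usual condition for a giant strongly connected component \cite{CF04}.

The letters $c,C$ denote positive constants that depend only on $\delta$ and $M$ and may change from line to line. Unless stated otherwise, the same applies to the constants implicit in $O(\cdot)$ and $\asymp$. Note that $L/M^2\le n\le2L$. Degree sequences are deterministic; for random ones the results apply conditionally on the degrees.

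\section{The Kantorovich-Rubinstein distance}\label{S.KR}

For $p\ge1$ and real random variables $X,Y$, let $d_p(X,Y)$ be the infimum of $\|X-Y\|_p=(E|X-Y|^p)^{1/p}$ over all couplings of their laws $\cL(X)$ and $\cL(Y)$. We use the same notation for the laws themselves. The case $p=1$ is the Kantorovich-Rubinstein distance. We write $\cN(\mu,\sigma^2)$ for the normal law and use three standard facts.

\begin{itemize}
\item[(D1)] The distance $d_2(X,Y)$ is an upper bound for $d_1(X,Y)$, for the difference of the means and for the difference of the standard deviations. For centered laws, $d_2^2$ is subadditive under convolution.
\item[(D2)] If $\cL(Y)$ has density $\varphi$ with respect to $\cL(X)$, then $d_2(X,Y)^2\le2E[(X-EX)^2|\varphi(X)-1|]$; see \cite[Theorem 6.15]{Vil09}.
\item[(D3)] If $X_1,\dots,X_r$ are independent and centered, and their sum has variance $s^2>0$, then $d_1(\sum_iX_i,\cN(0,s^2))\le s^{-2}\sum_iE|X_i|^3$. This is Esseen's inequality, with the constant of \cite{Gol10}.
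\end{itemize}

\section{Main Results}\label{S.Main}

We first describe the shape of the distribution of $H$, then its mean and variance, and finally show that the bounds on the variance are attained. Assumption \ref{A.Super} is in force throughout.

\subsection{Normal approximation}

\begin{theo}\label{T.Normal}
We have $P(H<\infty)\ge c$ and
$$d_1\left(\cL(H\mid H<\infty),\,\cN(\mu,\sigma^2)\right)\le C\left(1+\sqrt{\sigma}\right).$$
\end{theo}

Consider a sequence of graphs with the same $\delta$ and $M$, and condition on $H_n<\infty$. If $\sigma_n$ is bounded, then $H_n-\mu_n$ is tight. If $\sigma_n\to\infty$, Theorem \ref{T.Normal} gives
$$\frac{H_n-\mu_n}{\sigma_n}\stackrel{d_1}{\longrightarrow}\cN(0,1),$$
with an error $O(\sigma_n^{-1/2})$. In particular, $H_n$ is tight around some deterministic sequence if and only if its conditional variance is bounded.

\subsection{Bounds for the mean and the variance}

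For $t,z>0$ define
\begin{equation}\label{eq:Gamma}
\Gamma(t,z)=\sum_{x=1}^n\left(1\wedge\frac{ta_x}{L}\right)\left(1\wedge\frac{b_x}{z}\right),\qquad g(t)=\sup\{z>0:\Gamma(t,z)\ge1\}.
\end{equation}
Roughly, $g(t)$ is the typical total out-degree of the vertices reached by $t$ random edges. Define also the truncated version of \eqref{eq:rho},
$$\rho(t)=\frac1L\sum_{x=1}^n a_xb_x\,1(b_x\le t\le L/a_x).$$
It omits the vertices that are too large to matter typically at scale $t$, and those that have already been used up. For $M\le t\le L/M$, Assumption \ref{A.Super} gives $g(t)\ge(1+\delta)t$ and $\rho(t)\ge1+\delta$. Let $h$ be the number of iterations of $g$ needed to take $M$ to a value at least $L/M$, and let
$$I=\int_M^{L/M}\frac{dt}{t\log\rho(t)},$$
with $h=I=0$ if $L\le M^2$.

\begin{theo}\label{T.Location}
\begin{itemize}
\item[(a)] $c(1+h)\le1+\mu\le C(1+h)$ and $\sigma^2\le C(1+h)$.
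\item[(b)] $|\mu-I|\le C\rho$ and $\sigma^2\le C\rho$.
\end{itemize}
\end{theo}

Since $1+h\le C\log(2n)$, the fluctuations of $H$ are never of larger order than $\sqrt{\log n}$.

\subsection{Unbounded fluctuations}

Let $1\le r\le(\log n)/10$ be an integer and put $k_i=24^i\lfloor n^{1/3}\rfloor$. For $1\le i\le r$, give vertex $i$ the degrees
\begin{equation}\label{eq:hubs}
a_i=\lfloor n/k_i\rfloor,\qquad b_i=23k_i .
\end{equation}
Give every other vertex the degrees $(2,2)$, except for $O(n^{2/3})$ of them, which get $(1,2)$ or $(2,1)$ so that the two sums agree. For large $n$, Assumption \ref{A.Super} holds with $\delta=1/2$ and $M=2$. Only a fraction $O(n^{-1/3})$ of the stubs belongs to vertices with degrees other than $(2,2)$, so the local limit is the regular directed tree.

\begin{theo}\label{T.Example}
For these degrees and all large $n$ we have $1+\sigma^2\asymp r\asymp\rho$. Hence, if $r=r_n\to\infty$, then $H_n$ satisfies a central limit theorem with variance of order $r_n$.
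\end{theo}

Thus the bounds $\sigma^2\le C\rho$ and $\sigma^2\le C\log n$ are both sharp. The Gaussian term is a feature of the graph and not of the pair $(u,v)$, because within one graph almost all finite distances agree up to a constant.

\begin{prop}\label{P.Pairs}
Let $u,v,u',v'$ be independent uniform vertices. For every $y>0$,
$$P\left(H(u,v)<\infty,\ H(u',v')<\infty,\ |H(u,v)-H(u',v')|>y\right)\le Cy^{-2}+Cn^{-1}.$$
\end{prop}

\section{Applications}\label{S.Applications}

In this section we consider sequences of graphs that satisfy Assumption \ref{A.Super} with fixed $\delta$ and $M$. Implicit constants may also depend on the constants in the hypotheses.

\subsection{Degrees with finite covariance}

Theorem \ref{T.Location}(b) has the following immediate consequence.

\begin{cor}\label{C.Finite}
If $\sup_n\rho_n<\infty$, then $H_n-I_n$ is tight conditionally on $H_n<\infty$.
\end{cor}

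This gives the tightness in \cite{HO18} without the higher moment and without any convergence of the degrees. By Theorem \ref{T.Example}, the hypothesis cannot be weakened to any bound on $\rho_n$ that tends to infinity. Unlike \cite{HO18}, we do not identify the law of the bounded fluctuations.

The integral cannot be replaced by $\log n/\log\rho_n$, even to first order. If $\lfloor n^{1/3}\rfloor$ vertices have both degrees equal to $\lfloor n^{1/3}\rfloor$ and the others have degrees $(2,2)$, then $\rho_n\to5/2$, whereas
$$I_n=\tfrac23\log_2n+\tfrac13\log_{5/2}n+O(1).$$

\subsection{Power-law degrees}

The tails of the offspring laws in the forward and backward directions are
$$P^+(z)=\frac1L\sum_xa_x1(b_x>z),\qquad P^-(z)=\frac1L\sum_xb_x1(a_x>z).$$
The next result allows the same corrections to a pure power law as \cite{AK18} does for undirected graphs.

\begin{theo}\label{T.Ultra}
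Let $\theta^+,\theta^-,\gamma\in(0,1)$ and $\beta,\eta>0$. Suppose that $\sum_x(a_x^{1+\beta}+b_x^{1+\beta})=O(L)$ and that
$$\log P^\pm(z)=-\theta^\pm\log z+O\left((\log z)^\gamma\right)\qquad\text{uniformly in }2\le z\le L^\eta.$$
Then $\sigma_n=O(1)$ and
$$\mu_n=\left(\frac1{|\log\theta^+|}+\frac1{|\log\theta^-|}\right)\log\log n+O(1).$$
\end{theo}

When $a_x=b_x$ follows a power law with exponent $\tau\in(2,3)$, both exponents equal $\tau-2$, and the formula agrees with the one known for undirected graphs \cite{HHZ07}. We end with the case of comonotone power laws, where three regimes appear.

\begin{cor}\label{C.Phase}
Suppose that $a_x\asymp(n/x)^p$ and $b_x\asymp(n/x)^q$ uniformly in $x$, where $p,q\in(0,1)$.
\begin{itemize}
\item[(i)] If $p+q<1$, then $\mu_n=I_n+O(1)\asymp\log n$ and $\sigma_n=O(1)$.
\item[(ii)] If $p+q=1$, then $\mu_n\asymp\log n/\log\log n$.
\item[(iii)] If $p+q>1$, then Theorem \ref{T.Ultra} applies with $\theta^+=(1-p)/q$ and $\theta^-=(1-q)/p$.
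\end{itemize}
\end{cor}

\section{Proofs}\label{S.Proofs}

We first develop the properties of a random iteration, and then prove the results in the order in which they were stated. We may assume that $L$ exceeds a large constant, since otherwise $n$, $\mu$, $\sigma$, $h$ and $I$ are bounded and $P(H<\infty)\ge1/n$. Put
$$\lambda=1+\delta/2,\qquad\ell=\lfloor\delta L/(4M^2)\rfloor .$$

\subsection{An iterated random function}

Let $\xi=(\xi_1,\dots,\xi_L)$ be a uniformly random ordering of the in-stubs; we call $\xi_i$ the $i$th \emph{draw}. For real $t\ge0$, a vertex is \emph{discovered by time $t$} if one of its in-stubs is among the draws $\xi_i$ with $i\le t$. Let $S(t)$ be the total out-degree of the vertices discovered by time $t$. Define
$$f(t)=\lambda t\vee S(t),\qquad T(k,z)=\min\{j\ge0:f^j(k)\ge z\},\qquad k\ge1,$$
where $f^j$ is the $j$th iterate. Let $m(k,z)$ and $s(k,z)$ be the mean and the standard deviation of $T(k,z)$. We shall see that $H$ behaves like $T(1,\ell)$.

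The variable $T(k,z)$ depends only on the draws made before time $z$. Since $f$ is nondecreasing and $f(t)\ge\lambda t$, for $1\le k\le l\le z$ we have
\begin{equation}\label{eq:add}
T(k,z)\le\lceil\log_\lambda(z/k)\rceil,\qquad 0\le T(k,l)+T(l,z)-T(k,z)\le1 .
\end{equation}
A real random time $t$ is called a stopping time if $\lfloor t\rfloor$ is a stopping time for the draws and $t$ is known at that time. The filtration may include an initial sigma-algebra independent of $\xi$. All points of an orbit of $f$ are stopping times.

\begin{lemma}\label{L.Growth}
Let $t$ be a stopping time and let $w\ge0$ be known at time $t$, with $t+w\le\ell$. Given the past, the following holds with probability at least $1-Ce^{-cw}$: the vertices with $a_x\vee b_x\le M$ that are first discovered during $(t,t+w]$ have total out-degree at least $\lambda(w+1)$.
\end{lemma}

\begin{proof}
Before time $\ell$ at most $\ell$ vertices have been discovered. The contribution of the next draw therefore has conditional mean at least $1+\delta-M^2\ell/L\ge\lambda+\delta/4$. It lies in $[0,M]$, and there are at least $w-1$ draws in the interval. Apply the Azuma-Hoeffding inequality.
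\end{proof}

In particular, $\Theta=\sup\{t\le\ell:S(t)<\lambda t\}$ satisfies
\begin{equation}\label{eq:Theta}
P(\Theta\ge y)\le Ce^{-cy},\qquad y\ge0 .
\end{equation}
We use two couplings repeatedly. Primes indicate objects built from an ordering $\xi'$.

\medskip
\emph{Restart.} Let $l$ be an integer stopping time. Take a uniform ordering $\xi'$ independent of the past, and let the draws after time $l$ be the unused in-stubs, listed in the order given by $\xi'$. The ordering $\xi$ is still uniform. For integer $y\ge l$, its first $y$ draws are determined by $\xi_1,\dots,\xi_l,\xi'_1,\dots,\xi'_y$ and are contained in this set. They also include $\xi'_1,\dots,\xi'_{y-l}$. Hence, for real $y\ge l$,
\begin{equation}\label{eq:restart}
S'(y-l)\le S(y)\le S(l)+S'(y).
\end{equation}

\emph{Merge.} Take $K$ independent uniform orderings, with functions $S_1,\dots,S_K$. List the first draws of all of them, then the second draws, and so on, deleting repetitions. By symmetry the result is a uniform ordering, and
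\begin{equation}\label{eq:merge}
S(Kt)\ge\max_{i\le K}S_i(t)\qquad\text{for all }t\ge0 .
\end{equation}

The next lemma is the key estimate. The function $S$ may have huge jumps, so two orbits that start close together need not stay close. However, an orbit that is given a head start stays ahead.

\begin{lemma}\label{L.Compare}
Let $\cG$ be independent of a uniform ordering $\xi'$, let $t\ge1$ be $\cG$-measurable, and let $z\le\ell$. Let $F$ be a nondecreasing random function on $[t,\infty)$ such that $F(y)$ is determined by $\cG$ and the draws of $\xi'$ up to time $y$, and
$$\lambda y\vee S'(y-t)\le F(y)\le\lambda y\vee\left(t+S'(y)\right),\qquad y\ge t .$$
Then $T_F=\min\{j\ge0:F^j(t)\ge z\}$ satisfies $P(|T_F-T'(t,z)|>r\mid\cG)\le Ce^{-cr}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Let $t_j$ and $t_j'$ be the orbits of $t$ under $F$ and $f'$. Both consist of stopping times. We may assume that $r$ is an integer larger than a suitable constant. Then the numbers
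$$w_j=(\lambda^r-1)\,t\left(\frac{1+\lambda}2\right)^j$$
satisfy $w_{j+1}\le\lambda(w_j-t)$. By Lemma \ref{L.Growth} and a union bound over $j$, with conditional probability at least $1-Ce^{-c\lambda^r}$ we have, for all $j\ge0$,
\begin{align*}
S'(t_j'+w_j-t)&\ge S'(t_j')+\lambda(w_j-t)&&\text{if }t_j'+w_j<z,\\
S'(t_j+w_j)&\ge S'(t_j)+\lambda w_j&&\text{if }t_j+w_j<z .
\end{align*}
On this event we claim that $t_{r+j}\ge z\wedge(t_j'+w_j)$ and $t'_{r+j}\ge z\wedge(t_j+w_j)$ for all $j$. For $j=0$ this holds because $t_r,t_r'\ge\lambda^rt$. An orbit that has reached $z$ stays above $z$. If $t_j'+w_j\le t_{r+j}<z$, then
$$t_{r+j+1}\ge F(t_j'+w_j)\ge\left(\lambda t_j'\vee S'(t_j')\right)+\lambda(w_j-t)\ge t_{j+1}'+w_{j+1}.$$
If $t_j+w_j\le t'_{r+j}<z$, then
$$t'_{r+j+1}\ge\left(\lambda t_j\vee S'(t_j)\right)+\lambda w_j\ge F(t_j)-t+\lambda w_j\ge t_{j+1}+w_{j+1}.$$
The claim follows by induction, and it gives $|T_F-T'(t,z)|\le r$.
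\end{proof}

By \eqref{eq:restart}, after a restart at time $l$ the lemma applies to $F=f$ and to any $t\ge1\vee l\vee S(l)$ that is known at time $l$. This is the approximate Markov property mentioned in the introduction.

\begin{lemma}\label{L.Add}
Let $1\le k\le l\le z\le\ell$ be deterministic, and restart at time $\lfloor l\rfloor$. Then $\|T(l,z)-T'(l,z)\|_4\le C$. Consequently,
\begin{equation}\label{eq:conv}
\|T(k,z)-T(k,l)-T'(l,z)\|_4\le C,\qquad\left|s(k,z)-\sqrt{s(k,l)^2+s(l,z)^2}\right|\le C,
\end{equation}
where $T(k,l)$ and $T'(l,z)$ are independent.
\end{lemma}

\begin{proof}
Let $t=l\vee S(l)$. Since $l\le t\le f(l)$, we have $|T(l,z)-T(t,z)|\le1$. Lemma \ref{L.Compare} compares $T(t,z)$ with $T'(t,z)$, and $0\le T'(l,z)-T'(t,z)\le T'(l,t)$.

It remains to bound $T'(l,t)$. Let $r$ be a positive integer and $K=\lfloor\lambda^r\rfloor$. If $T'(l,t)>r+1$, then $S'(Kl)<S(l)$. These two variables are independent, and by \eqref{eq:merge} the first one stochastically dominates the maximum of $K$ independent copies of the second. Hence $P(T'(l,t)>r+1)\le1/(K+1)\le\lambda^{-r}$. Finally, \eqref{eq:conv} follows from \eqref{eq:add}.
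\end{proof}

Approximate additivity alone does not give a central limit theorem, because the variance might be carried by rare large jumps. The next lemma excludes this.

\begin{lemma}\label{L.Fourth}
For $1\le k\le z\le\ell$ we have $\|T(k,z)-m(k,z)\|_4\le C(1+s(k,z))$.
\end{lemma}

\begin{proof}
Write $T=T(k,z)$, $s=s(k,z)$, $\phi(t)=m(t,z)$ and $t_j=f^j(k)$. The function $\phi$ is nonincreasing and vanishes on $[z,\infty)$. Let $\cF_0$ be trivial and let $\cF_j$ be generated by the draws up to time $t_{j-1}$. Then $t_j$ is $\cF_j$-measurable and $t_j\ge t_{j-1}\vee S(t_{j-1})$. On $\{j\le T\}$ we have $T=j+T(t_j,z)$. Restarting at $\lfloor t_{j-1}\rfloor$ and applying Lemma \ref{L.Compare}, we obtain on this event
\begin{equation}\label{eq:doob}
E[T\mid\cF_j]=j+\phi(t_j)+O(1),\qquad\var(T\mid\cF_j)\le(s(t_j,z)+C)^2\le B:=C(1+s)^2 ,
\end{equation}
where the last step uses \eqref{eq:conv}. Let $\Delta_j=E[T\mid\cF_j]-E[T\mid\cF_{j-1}]$. It vanishes for $j>T$, and
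\begin{equation}\label{eq:Delta}
\Delta_j=\phi(t_j)-\phi(t_{j-1})+O(1),\qquad 1\le j\le T .
\end{equation}
Put $V_j=\sum_{i\le j}E[\Delta_i^2\mid\cF_{i-1}]$ and $V=V_\infty$. Since $E[V-V_{j-1}\mid\cF_{j-1}]=\var(T\mid\cF_{j-1})\le B$,
$$E[V^2]\le2\sum_jE[(V_j-V_{j-1})(V-V_{j-1})]\le2B\,E[V]\le2B^2 .$$
Burkholder's inequality \cite[Theorem 21.1]{Bur73} states that $E(T-ET)^4$ is at most an absolute constant times $E[V^2]+E[\max_j\Delta_j^4]$. It therefore suffices to bound the last term.

Define $J=\sup_{t\ge k}\{\phi(t)-\phi(f(t))\}$. If $t_j\le t<t_{j+1}$, then $f(t)\le t_{j+2}$. So \eqref{eq:Delta} gives
$$\max_j|\Delta_j|\le J+C\qquad\text{and}\qquad J\le2\max_j|\Delta_j|+C .$$
As $E[\max_j\Delta_j^2]\le s^2$, there is $R\le C(1+s)$ with $P(J>R)\le1/2$.

Now let $r$ be a positive integer and merge $K=\lfloor\lambda^r\rfloor$ independent orderings, with corresponding $f_i$ and $J_i$. By \eqref{eq:merge} we have $f(Kt)\ge f_i(t)$, and by \eqref{eq:add} we have $\phi(Kt)\ge\phi(t)-r$. Thus the merged ordering has $J\ge\max_iJ_i-r$. It follows that
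$$\left(1-P(J>R+r)\right)^K\ge1/2,$$
so that $P(J>R+r)\le(\log2)/K$. Hence $\|J\|_4\le R+C$, which completes the proof.
\end{proof}

\begin{lemma}\label{L.Normal}
Let $1\le k\le z\le\ell$, and write $T,m,s$ for $T(k,z),m(k,z),s(k,z)$.
\begin{itemize}
\item[(a)] $d_1(T,\cN(m,s^2))\le C(1+\sqrt s)$.
\item[(b)] If $[k,z]$ is cut into $N$ intervals $[k',z']$ with $s(k',z')\le B$, then $s\le C(1+B)\sqrt N$.
\item[(c)] If $P(|T-y|\le r)\ge3/4$ for some $y$ and $r$, then $s+|m-y|\le C(1+r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $[k,z]$ in two, cut each piece in two, and continue for $d$ levels, allowing pieces of length zero. Let $\Sigma_i$ be a sum of independent centered copies of the variables $T(k',z')$ for the $2^i$ pieces at level $i$. By \eqref{eq:conv} and (D1), $d_2(\Sigma_i,\Sigma_{i+1})\le C2^{i/2}$, so
\begin{equation}\label{eq:dyadic}
d_2(T-m,\Sigma_d)\le C2^{d/2}.
\end{equation}
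Taking $N\le2^d<2N$ and cutting at the given points proves (b).

For (a) we may assume that $s$ is large, since otherwise the bound is trivial. When a cut point $l\in[k',z']$ is multiplied by a factor in $[1,\lambda]$, each of $T(k',l)$ and $T(l,z')$ changes by at most one. So there is a cut point with $|s(k',l)-s(l,z')|\le2$. By \eqref{eq:conv}, both pieces then have standard deviation at most $s(k',z')/\sqrt2+C$.

Use such cut points, and choose $d$ with $s/2<2^d\le s$. Every piece at level $d$ has standard deviation at most $s2^{-d/2}+C\le C\sqrt s$. By Lemma \ref{L.Fourth}, its centered absolute third moment is at most $Cs^{3/2}$. By \eqref{eq:dyadic}, $\Sigma_d$ has standard deviation $s'=s+O(\sqrt s)$. Now (D3) gives
$$d_1(\Sigma_d,\cN(0,s'^2))\le C2^ds^{3/2}/s'^2\le C\sqrt s,$$
and (a) follows from \eqref{eq:dyadic}.

For (c), couple $T$ optimally with $Z\sim\cN(m,s^2)$. If $s\ge1$, then
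$$\tfrac34\le P(|T-Z|>s^{3/4})+P(|Z-y|\le r+s^{3/4})\le Cs^{-1/4}+r/s .$$
Hence $s\le C(1+r)$, and Chebyshev's inequality gives $|m-y|\le r+2s$.
\end{proof}

\subsection{Normal approximation}

From now on $T$, $m$ and $s$ without arguments refer to $T(1,\ell)$, and $A=\{H<\infty\}$.

\begin{prop}\label{P.Transfer}
We have $P(A)\ge c$ and $d_2(\cL(H\mid A),\cL(T))\le C\log(2+s)$.
\end{prop}

\begin{proof}
\emph{Step 1: the exploration.} Explore the graph breadth-first from $u$, and match the $i$th out-stub examined with $\xi_i$. If the exploration stops, match the remaining out-stubs in a fixed order. This constructs the configuration model, with $\xi$ independent of $(u,v)$.

Let $S_u(t)$ be the total out-degree of the set consisting of $u$ and the vertices discovered by time $t$. Put $k_0=0$ and $k_{j+1}=S_u(k_j)$. By induction, the vertices within distance $j$ of $u$ are $u$ and those discovered by time $k_j$. Let $\tau(y)=\min\{j:k_j\ge y\}$ and $U=\{\tau(\ell)<\infty\}$. If $v\ne u$ and $p_v$ is the time at which $v$ is discovered, then $H=\tau(p_v)$.

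If $U$ fails, the exploration stops at a time $t<\ell$ with $S(t)\le t$. Hence it reaches at most $\Theta+1$ vertices, and
\begin{equation}\label{eq:small}
P(A\mid u,\xi)\le(\Theta+1)/n\qquad\text{on }U^c .
\end{equation}

On $U$ we have $k_1=b_u\ge1$, and the integers $k_j$ increase strictly until they reach $\ell$. On $(\Theta,\ell]$ the function $S_u$ coincides with $F(y)=\lambda y\vee S_u(y)$. Apply Lemma \ref{L.Compare} to this $F$, with $\xi'=\xi$, $z=\ell$ and $t=1\vee b_u$. On $U$ we have $1\le\tau(\ell)-T_F\le\Theta+1$. Also $0\le T-T(t,\ell)\le\lceil\log_\lambda t\rceil$ and $E[b_u]=L/n\le C$. Together with \eqref{eq:Theta}, this gives
\begin{equation}\label{eq:tau}
E[(\tau(\ell)-T)^2;U]\le C .
\end{equation}

\emph{Step 2: reaching $v$.} On $U\cap A$ we have
$$\tau(\ell)-H\le\Theta+3+\log_\lambda^+(\ell/p_v),$$
where we set $p_v=1$ if $v=u$. Since $P(p_v\le y)\le(y+1)/n$, the right side has a bounded second moment.

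For a bound in the other direction, let $\cD$ consist of $u$ and the vertices discovered by time $\ell$. Write $b(\cdot)$ for the total out-degree of a set of vertices. Condition on $u$ and the first $\ell$ draws, and suppose that $U$ holds and $\Theta<\ell$. Then $b(\cD)\ge\lambda\ell$, every vertex of $\cD$ is within distance $\tau(\ell)$ of $u$, and all the stubs matched so far belong to $\cD$.

Now search backward from $v$. If $v\in\cD$, declare success. Otherwise match, one at a time, the in-stubs of $v$ and of the vertices found in this way with uniform unmatched out-stubs. Stop with success on finding a vertex of $\cD$, and with failure when no in-stub is left to match. The event $A$ occurs exactly when the search succeeds, and then $H\le\tau(\ell)+G$, where $G$ is the number of steps. Each step succeeds with probability at least $(\lambda-1)\ell/L\ge c$, so $G$ is dominated by a geometric variable with bounded mean.

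On $A\setminus U$ we have $H\le\Theta$, while $T\le C\log L$ always. The event $\{\Theta=\ell\}$ has probability at most $Ce^{-cL}$, and $H\le n$ on $A$. Combining these facts with \eqref{eq:small} and \eqref{eq:tau}, we get
\begin{equation}\label{eq:HT}
E[(H-T)^2;A]\le C .
\end{equation}

\emph{Step 3: $P(A)\ge c$.} By the proof of Lemma \ref{L.Growth}, each of the first $\ell$ draws increases $S$ by at least $2$ with conditional probability at least $c$. So for a large constant $r$, with probability at least $c^r$ we have $S(i)\ge2i$ for all $i\le r$. Given this, Lemma \ref{L.Growth} shows that with probability at least $1/2$ we have $S(r+w)\ge2r+w$ for all integers $r\le w\le\ell-r$. Then $S(i)>i$ for all $1\le i\le\ell$. Since $P(b_u\ge1)\ge c$, we get $P(U)\ge c$.

By Lemma \ref{L.Growth} again, $|\cD|\ge\ell/M$ except with probability $Ce^{-c\ell}$. Hence $P(A)\ge P(U,\,v\in\cD)\ge c$.

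\emph{Step 4: removing the conditioning.} The success probability of the backward search depends only on the set $\cD$. Indeed, step $i+1$ makes a uniform choice among $L-\ell-i$ out-stubs: the unused ones outside $\cD$, and $b(\cD)-\ell$ others that give success. Denote this probability by $\pi(\cD)$. The same description defines $\pi$ for every set with $b(\cD)\ge\lambda\ell$, and we put $\pi=0$ for other sets.

The searches for two such sets can be coupled until they first differ. They differ at the start only if $v$ is in the symmetric difference. At each later step there are at least $(\lambda-1)\ell$ choices, and all but at most $b(\cD\triangle\cD')$ of them can be made common to both searches. As the expected number of steps is bounded,
\begin{equation}\label{eq:Lip}
|\pi(\cD)-\pi(\cD')|\le|\cD\triangle\cD'|/n+Cb(\cD\triangle\cD')/L .
\end{equation}

Let $\varepsilon=(2+s)^{-4}$, $k=\lceil1/\varepsilon\rceil$ and $l=\lfloor\varepsilon\ell\rfloor$. Since $s\le C\log L$, we have $k\le l$ and $1/n\le C\varepsilon$. Generate the first $\ell$ draws by restarting at time $k$ with $\xi'$ and again at time $l$ with $\xi''$, and complete the graph with independent randomness. Let $X=T'(k,l)$. By \eqref{eq:add} and Lemmas \ref{L.Add} and \ref{L.Fourth},
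\begin{equation}\label{eq:TX}
\|T-X\|_4\le C\log(2+s),\qquad\|X-EX\|_4\le C(1+s).
\end{equation}

Let $\cD''$ be the set discovered by the first $\ell$ draws of $\xi''$. A vertex $x\in\cD\setminus\cD''$ equals $u$, or is discovered by $\xi$ by time $l$ and missed by $\xi''$. The latter has probability at most $(la_x/L)e^{-\ell a_x/L}\le l/\ell$. A vertex of $\cD''\setminus\cD$ is first discovered by $\xi''$ during $(\ell-l,\ell]$. This also has probability at most $l/\ell$, because a discovery time has a nonincreasing probability mass function. Thus $P(x\in\cD\triangle\cD'')\le C\varepsilon$ for every $x$.

The event $U_k=\{\tau(k)<\infty\}$ depends only on $u$ and the first $k$ draws, and $U_k\setminus U\subset\{\Theta\ge k\}$. By \eqref{eq:Theta}, \eqref{eq:small} and \eqref{eq:Lip},
$$E\left|P(A\mid u,\xi_1,\dots,\xi_k,\xi',\xi'')-1(U_k)\,\pi(\cD'')\right|\le C\varepsilon .$$
The variable $1(U_k)\pi(\cD'')$ is independent of $X$. Therefore the density $\varphi$ of $\cL(X\mid A)$ with respect to $\cL(X)$ satisfies $E|\varphi(X)-1|\le C\varepsilon$, and also $\varphi\le1/P(A)\le C$. By (D2), the Cauchy-Schwarz inequality and \eqref{eq:TX},
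$$d_2(\cL(X\mid A),\cL(X))^2\le C(1+s)^2\sqrt\varepsilon\le C .$$
The proposition follows from this bound, \eqref{eq:HT}, \eqref{eq:TX} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Normal}]
Proposition \ref{P.Transfer} and (D1) give
\begin{equation}\label{eq:moments}
|\mu-m|+|\sigma-s|\le C\log(2+s).
\end{equation}
In particular $1+\sigma\asymp1+s$. Since $d_1(\cN(\mu,\sigma^2),\cN(m,s^2))\le|\mu-m|+|\sigma-s|$, the theorem follows from Proposition \ref{P.Transfer} and Lemma \ref{L.Normal}(a).
\end{proof}

\subsection{Bounds for the mean and the variance}

\begin{lemma}\label{L.Gamma}
For $t\ge1$ and $z>0$,
$$P(S(t)\ge z)\le\Gamma(t,z)\qquad\text{and}\qquad P(S(t)<z)\le12/\Gamma(t,z).$$
\end{lemma}

\begin{proof}
Let $X$ be the sum of $1\wedge(b_x/z)$ over the vertices discovered by time $t$. Then $S(t)\ge z$ if and only if $X\ge1$. The probability that $x$ is discovered lies between $\frac13(1\wedge ta_x/L)$ and $1\wedge ta_x/L$, so $\Gamma/3\le EX\le\Gamma$. The discoveries of two distinct vertices are negatively correlated, so $\var X\le EX$. Now use the inequalities of Markov and Chebyshev, noting that the second bound is trivial if $EX<2$.
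\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Location}(a)]
Redefine $g(t)$, for all $t\ge1$, as the maximum of $\lambda t$ and the supremum in \eqref{eq:Gamma}, with $\sup\emptyset=0$. This does not change $g$ on $[M,L/M]$. Let $N(y,z)$ be the number of iterations of $g$ needed to take $y$ to a value at least $z$. Then $N$ is subadditive and $N(1,\ell)=h+O(1)$. We first show that for $t,K\ge1$,
\begin{equation}\label{eq:sandwich}
P\left(S(t)>Kg(Kt)\right)\le1/K,\qquad m(t,g(t))\le C .
\end{equation}

If $z>g(Kt)$, then $\Gamma(Kt,z)<1$. So in every term of $\Gamma(Kt,z)$ at least one factor is less than one, which gives $\Gamma(t,Kz)\le\Gamma(Kt,z)/K<1/K$. Lemma \ref{L.Gamma} yields the first bound.

For the second bound we may assume that $z=g(t)>\lambda t$, so that $\Gamma(t,z)\ge1$. If some vertex has $ta_x/L\ge K^{-1/2}$ and $b_x\ge z/K$, it is discovered by time $Kt$ with probability at least $1-e^{-\sqrt K/2}$. If there is no such vertex, every term of $\Gamma(Kt,z/K)$ is at least $\sqrt K$ times the corresponding term of $\Gamma(t,z)$. In both cases $P(S(Kt)<z/K)\le C/\sqrt K$. Taking $K=\lambda^r$ gives $P(T(t,z)>2r+1)\le C\lambda^{-r/2}$, which proves \eqref{eq:sandwich}.

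By \eqref{eq:add} and \eqref{eq:sandwich}, $m(y,z)\le CN(y,z)$ for all $1\le y\le z$. In particular $m\le C(1+h)$.

Now use the notation from the proof of Lemma \ref{L.Fourth}, with $k=1$ and $z=\ell$, and put $N_j=N(t_{j-1},t_j)$. Condition on $\cF_{j-1}$, suppose that $j\le T$, and restart. By \eqref{eq:restart},
$$t_j\le\lambda t_{j-1}\vee\left(t_{j-1}+S'(t_{j-1})\right).$$
So by \eqref{eq:sandwich}, with conditional probability at least $1-1/K$ we have $t_j\le2Kg(Kt_{j-1})$, and then $N_j\le C(1+\log K)$. Hence $E[N_j^2\mid\cF_{j-1}]\le C$. It follows that
$$N(1,\ell)\le E\Big[\sum_{j\le T}N_j\Big]\le Cm .$$
Also $|\Delta_j|\le m(t_{j-1},t_j)+C\le CN_j$ by \eqref{eq:Delta}, so $s^2=\sum_jE[\Delta_j^2]\le Cm$. We have shown that $1+m\asymp1+h$ and $s^2\le Cm$, and \eqref{eq:moments} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Location}(b)]
For $1\le k\le l\le\ell$ let $\chi(y)=\min\{1,y/k,l/y\}$ and
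$$\kappa(k,l)=\sum_{x:\,a_xb_x>0}\frac{a_xb_x}L\left(\chi(b_x)+\chi(L/a_x)\right).$$
We claim that there is a constant $\eta_0>0$ such that, for integer $k$,
\begin{equation}\label{eq:block}
\kappa(k,l)\le\eta_0\quad\Longrightarrow\quad s(k,l)+\left|m(k,l)-\int_k^l\frac{dt}{t\log\rho(t)}\right|\le C .
\end{equation}

The claim implies the theorem. Indeed, the numbers $\kappa_i=\kappa(2^i,2^i)$ satisfy $\sum_i\kappa_i\le C\rho$ and $\kappa(2^i,2^j)\le2(\kappa_i+\dots+\kappa_j)$. Proceeding greedily, we can cut $[1,\ell]$ at powers of two into at most $C\rho$ intervals $[k,l]$, each having either $l\le2k$ or $\kappa(k,l)\le\eta_0$. An interval of the first kind contributes $O(1)$ both to $T$ and to $I$. So \eqref{eq:add}, \eqref{eq:block} and Lemma \ref{L.Normal}(b) give $|m-I|\le C\rho$ and $s^2\le C\rho$, and we conclude by \eqref{eq:moments}.

To prove \eqref{eq:block}, write $\kappa=\kappa(k,l)$. The vertices in Assumption \ref{A.Super} give
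$$\kappa\ge\min\{1/k,1/M\}+\min\{l/L,1/M\}.$$
Thus, for small $\eta_0$, we have $k\ge1/\eta_0$ and $l\le\eta_0L$. Define
$$t_0=0,\quad t_{j+1}=k+S(t_j),\quad Z_j=t_{j+1}-t_j,\qquad y_0=k,\quad y_{j+1}=\rho(y_j)y_j ,$$
and let $j_*$ be the first $j$ with $y_j\ge l$. Call the draws in $(t_j,t_{j+1}]$ generation $j$. Then $Z_{j+1}$ is the total out-degree of the vertices first discovered in generation $j$.

Put $W_j=Z_j/y_j$, so that $W_0=1$. We follow the process until $j=j_*$ or until $W_j$ leaves $[1/2,2]$, and all sums over $j$ below run over the generations before this happens. Since the $y_j$ grow at least geometrically, in these generations $t_{j+1}\le Cy_j\le\ell$. The vertices first discovered in generation $j$ are of three kinds.

\emph{Vertices with $b_x>y_j$.} The probability that one of these is ever discovered is at most
$$C\sum_x\sum_{j<j_*:\,y_j<b_x}\frac{y_ja_x}L\le C\sum_{x:\,b_x>k}\frac{a_x(b_x\wedge l)}L\le C\kappa .$$

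\emph{Other vertices with $L/a_x<y_j$.} Such a vertex is first discovered only once, and it then adds at most $b_x/(k\vee L/a_x)=(a_xb_x/L)\chi(L/a_x)$ to $W_{j+1}$. The total contribution over all generations is at most $\kappa$.

\emph{Vertices with $b_x\le y_j\le L/a_x$.} Let $\hat Z_{j+1}$ be their contribution to $Z_{j+1}$, and let $E_j$ and $\var_j$ be conditional on the draws up to time $t_j$. An undiscovered vertex of this kind is discovered in generation $j$ with conditional probability $(Z_ja_x/L)(1+O(y_ja_x/L))$. The probability that it has been discovered earlier, before the process is stopped, is $O(y_ja_x/L)$. Therefore
$$E\sum_j\left|\frac{E_j\hat Z_{j+1}}{Z_j}-\rho(y_j)\right|\le C\sum_x\frac{a_xb_x}L\sum_{j<j_*:\,y_j\le L/a_x}\frac{y_ja_x}L\le C\kappa .$$
By negative correlation,
$$\sum_j\frac{\var_j\hat Z_{j+1}}{y_{j+1}^2}\le C\sum_x\frac{a_xb_x}L\sum_{j<j_*:\,y_j\ge b_x}\frac{b_x}{y_j}\le C\kappa .$$

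Apart from the contributions of the first two kinds,
$$W_{j+1}-W_j=\frac{\hat Z_{j+1}-E_j\hat Z_{j+1}}{y_{j+1}}+\frac{W_j}{\rho(y_j)}\left(\frac{E_j\hat Z_{j+1}}{Z_j}-\rho(y_j)\right).$$
The maximal inequality for martingales and Markov's inequality now show that, with probability at least $1-C\eta_0$, we have $W_j\in[1/2,2]$ for all $j\le j_*$. On this event $t_{j+1}\asymp y_j$ for $j\le j_*$. If also $\Theta<k$, then $t_1,\dots,t_{j_*+1}$ is the beginning of the orbit of $k$ under $F(y)=\lambda y\vee(k+S(y))$. This orbit therefore reaches $l$ after $j_*+O(1)$ steps. By \eqref{eq:Theta} and Lemma \ref{L.Compare} with $t=k$, we get $P(|T(k,l)-j_*|\le C)\ge3/4$ for small $\eta_0$. Lemma \ref{L.Normal}(c) gives $s(k,l)+|m(k,l)-j_*|\le C$.

Finally, the total variation of $\rho(\cdot)$ on $[k,l]$ is at most $\kappa$. The integral of $1/(t\log\rho(t))$ over $[y_j,y_{j+1}]\subset[k,l]$ differs from $1$ by at most $C$ times the oscillation of $\rho(\cdot)$ on that interval, and the last, incomplete interval contributes $O(1)$. So the integral in \eqref{eq:block} equals $j_*+O(1)$, which proves the claim.
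\end{proof}

\subsection{Unbounded fluctuations}

\begin{proof}[Proof of Theorem \ref{T.Example}]
We have $L\sim2n$ and $\rho\asymp r$, so the upper bound follows from Theorem \ref{T.Location}(b). By \eqref{eq:moments}, it remains to prove that $s^2\ge cr$.

Call the vertices in \eqref{eq:hubs} hubs, and call the disjoint intervals $(k_i,13k_i]$ windows. Let $\cG$ be generated by the draws outside the windows and by the unordered set of draws in each window. Given $\cG$, the orders $O_1,\dots,O_r$ inside the windows are independent and uniform. The centered conditional expectations of $T$ given the individual $O_i$ are therefore orthogonal, so
\begin{equation}\label{eq:proj}
\var(T\mid\cG)\ge\sum_{i=1}^r\var\left(E[T\mid\cG,O_i]\,\middle|\,\cG\right).
\end{equation}
Say that window $i$ is good if, among the first $13k_i$ draws, exactly one belongs to one of the hubs $i,\dots,r$, and this draw belongs to hub $i$ and lies in the window. This event is in $\cG$. Hub $i$ has $\lfloor n/k_i\rfloor$ in-stubs and the hubs $i,\dots,r$ together have at most $2n/k_i$, so the event has probability at least $c$.

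Fix a good window and write $k=k_i$. Let $\xi$ be an ordering in which the special draw is at a position $p\in(k,2k]$. Let $\tilde\xi$ be obtained from it by exchanging the draws at positions $p$ and $p+11k$. The hubs $1,\dots,i-1$ have total out-degree at most $k$, and ordinary vertices have out-degree at most $2$. Hence $f\ge\tilde f$ everywhere, and
$$f=\tilde f\ \text{ on }[1,p),\qquad\tilde f(t)\le2t+k\ \text{ for }t\le12k,\qquad f(p)\ge23k .$$
The two orbits of $1$ agree up to their first point $t_j\ge p$, and $t_j\le5k$. Then $\tilde t_{j+1}\le11k$ and $\tilde t_{j+2}\le23k\le t_{j+1}$. By monotonicity the first orbit keeps this lead of one step, so $T\le\tilde T-1$.

The exchange is a bijection between the orderings with the special draw in $(k,2k]$ and those with the special draw in $(12k,13k]$. These two events depend only on $O_i$, each has conditional probability $1/12$, and the conditional means of $T$ on them differ by at least one. So every good window contributes at least $1/24$ to \eqref{eq:proj}. Taking expectations gives $s^2\ge cr$.
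\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Pairs}]
The variable $T$ in \eqref{eq:HT} is built from the graph and $u$, and does not involve $v$. Hence
$$E\left[(H(u,v)-H(u,v'))^2;\ \text{both finite}\right]\le C .$$
Assumption \ref{A.Super} is invariant under reversal of all edges, so the same bound holds for $H(u,v')-H(u',v')$. By Markov's inequality, it remains to show that with probability at most $C/n$ both $H(u,v)$ and $H(u',v')$ are finite while $H(u,v')=\infty$.

Outside $U$ this follows from \eqref{eq:small}, and $\{\Theta=\ell\}$ is negligible. On $U\cap\{\Theta<\ell\}$, the event $H(u,v')=\infty$ means that the backward search from $v'$ fails. Then at most $G+1$ vertices have a path to $v'$, and $u'$ is one of them with probability at most $(G+1)/n$. Since $G$ has bounded mean, the proof is complete.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{T.Ultra}]
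By the moment condition, there is a constant $B\ge1$ such that, for $2\le z\le L^\eta$, the vertices with $a_x>z^B$ own a fraction at most $P^+(z)/2$ of the in-stubs. Keeping only the vertices with $b_x>z$ and $a_x\le z^B$ gives
\begin{equation}\label{eq:lowG}
\Gamma(t,z')\ge\frac{tzP^+(z)}{2z'}\qquad\text{whenever }tz^B\le L\text{ and }z'\ge z .
\end{equation}
On the other hand, $\Gamma(t,z)\le(t/z)\int_0^zP^+(y)\,dy$. Hence, for a small constant $\eta'\in(0,\eta\wedge\frac12)$,
\begin{equation}\label{eq:logG}
\log\Gamma(t,z)=\log t-\theta^+\log z+O((\log z)^\gamma),\qquad2\le t\le z\le L^{\eta'} .
\end{equation}
Put $\eta''=\eta'\theta^+\theta^-/2$. We treat three ranges of scales.

\emph{Small scales.} Starting from a common large constant $y_0$, define $\overline y_j$ and $\underline y_j$ by
$$\theta^+\log y_{j+1}=\log y_j\pm C_1(\log y_j)^\gamma ,$$
with the plus sign for $\overline y_j$ and the minus sign for $\underline y_j$. Both sequences satisfy $\log y_j\asymp(\theta^+)^{-j}$. If $C_1$ and then $y_0$ are large enough, \eqref{eq:logG} gives, as long as the $j$th term is at most $L^{\eta''}$,
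$$\Gamma(\overline y_j,\overline y_{j+1})\le e^{-(\log\overline y_j)^\gamma},\qquad\Gamma(\underline y_j,\underline y_{j+1})\ge e^{(\log\underline y_j)^\gamma}.$$
By Lemma \ref{L.Gamma}, with probability at least $0.95$ we have $f(\overline y_j)<\overline y_{j+1}$ and $f(\underline y_j)\ge\underline y_{j+1}$ for all these $j$. By monotonicity, on this event
$$T(y_0,L^{\eta''})=\frac{\log\log L}{|\log\theta^+|}+O(1).$$

\emph{Large scales.} The quantity $\Gamma(L/z,L/t)$ equals $\Gamma(t,z)$ computed for the reversed graph. So, for small enough $\eta'$, \eqref{eq:logG} holds for it with $\theta^-$ in place of $\theta^+$. Define the two sequences with $\theta^-$. As before, with probability at least $0.95$ we have $f(L/\overline y_{j+1})<L/\overline y_j$ and $f(L/\underline y_{j+1})\ge L/\underline y_j$ for all relevant $j$. On this event
$$T(L^{1-\eta''},L/y_0)=\frac{\log\log L}{|\log\theta^-|}+O(1).$$

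\emph{Intermediate scales.} Let $z=L^{\eta''/B}$ and $w=z^{(1-\theta^+)/2}$. For $L^{\eta''}\le t\le L^{1-\eta''}$, \eqref{eq:lowG} gives $\Gamma(t,wt)\ge w^{1-o(1)}$. So Lemma \ref{L.Gamma} gives $P(S(t)<wt)\to0$, uniformly in $t$. A bounded number of multiplications by $w$ covers this range, so $T(L^{\eta''},L^{1-\eta''})=O(1)$ with probability tending to one.

By \eqref{eq:add}, with probability at least $3/4$ the variable $T$ is within a constant of the value claimed for $\mu_n$. Lemma \ref{L.Normal}(c) and \eqref{eq:moments} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.Phase}]
Here $L\asymp n$ and $a_xb_x/L\asymp n^{-1}(n/x)^{p+q}$. If $p+q<1$, then $\rho_n$ is bounded, and Theorem \ref{T.Location}(b) gives (i).

Summing over $x$ shows that $P^+(z)=O(z^{-(1-p)/q})$ and $P^-(z)=O(z^{-(1-q)/p})$ for $z\ge1$, with matching lower bounds for $z\le L^\eta$ and small $\eta$. The moment condition of Theorem \ref{T.Ultra} holds for small $\beta$, because $p,q<1$. This gives (iii).

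Let $p+q=1$, $M\le t\le L/M$ and $z\ge t$. The vertices with $b_x>z$ or $a_x>L/t$ contribute at most $tP^+(z)+(L/z)P^-(L/t)=O(t/z)$ to $\Gamma(t,z)$. Each of the others contributes a term of order $t/(zx)$. Using also Assumption \ref{A.Super} when $z\wedge L/t$ is bounded, we obtain
$$\Gamma(t,z)\asymp\frac tz\log\left(2+z\wedge\frac Lt\right).$$
Hence $g(t)/t\asymp\log(2+t\wedge L/t)$, so that $h\asymp\log n/\log\log n$. Now (ii) follows from Theorem \ref{T.Location}(a).
\end{proof}

\end{document}
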